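\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\begin{document}
\title{Input-independent topological magneto-optical rotation at the quantum speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Faraday medium turns every incoming polarization by the same angle. The topological magneto-optical effect proposed for ultracold atoms on a synthetic ring lacks this property. Here we determine when it can be restored and how long the rotation must take. We prove that an input-independent rotation is quantized, and that a Rice-Mele pump cannot produce a nontrivial one at any speed. Addressing the links separately gives every allowed angle exactly. On a ring of $N$ states with neighboring couplings at most $J$, a topological index imposes a minimal duration, which for large $N$ is $(N/J)\,\theta(2\pi-\theta)/[8\pi\sin(\theta/2)]$ for the angle $\theta$. We show that this constant is optimal for every angle. It is approached by an explicit pump, a sliding cnoidal wave with a flux ramp, whose error vanishes uniformly over all inputs.
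\end{abstract}
\maketitle

{\noindent\bf INTRODUCTION}

In the magneto-optical (MO) Faraday effect, the rotation angle is a property of the medium, and in topological media it can be quantized \cite{Tse}. Zheng and Wang proposed to emulate a topological MO effect with ultracold atoms \cite{ZW}. The atomic internal states form a ring, the direction of the center of mass (COM) on the ring represents the polarization, and a Rice-Mele Thouless pump \cite{RM,Thouless} acts as the medium. Their simulations show a sizable rotation when the Chern number is nonzero.

However, that rotation varies continuously with the incoming polarization and with the pump parameters. Refinements of Thouless pumping suppress dispersion \cite{Hu}, quantize the drift of any state in one band \cite{Ke}, or give exact transport of a filled band at finite frequency \cite{Malikis,Chiel}. Recent speed limits concern the pumped charge \cite{OT} or one Bloch sector \cite{Makarevich}. An arbitrary input occupies all bands, whose Chern numbers add up to zero, so a common rotation is a different task. It can be achieved with static all-to-all couplings \cite{Guo}. With local couplings it is obstructed by an index \cite{GNVW}, and the analogous shift of a qubit ring needs a time linear in the size \cite{Yin}. To our knowledge, the optimal constant has not been found, even for noninteracting particles.

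Here we solve this problem for the polarization of noninteracting atoms. Our results are the following.
(i) An input-independent rotation is a multiple of $2\pi/N$. For a drive of spatial period $q\ge2$ it is a multiple of $2\pi/q$, which rules out the Rice-Mele pump.
(ii) Every multiple of $2\pi/N$ is realized exactly on every ring, including the four-state ring of Ref.~\cite{ZW}.
(iii) Every drive obeys an explicit speed limit at finite $N$, whatever its detunings.
(iv) A closed-form topological pump attains this limit as $N\to\infty$, for every angle. It is faster than the swap sequence used for (ii) by a factor between $2$ and $\pi$.
The sharp limit (iii)--(iv) is the main result.

{~\\\noindent\bf RESULTS}

{\noindent\bf Model}

We take $N\ge3$ pseudo-spin states $|j\rangle$, with $j$ defined modulo $N$, and set $\hbar=1$ and $\delta=2\pi/N$. A drive is a piecewise continuous Hamiltonian
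\begin{equation}
H(t)=\sum_j\big(M_j|j+1\rangle\langle j|+{\rm H.c.}\big)+\sum_j\Delta_j|j\rangle\langle j|
\label{eq:H}
\end{equation}
on $0\le t\le T$, with propagator $U$. The complex couplings obey $|M_j(t)|\le J$, and the detunings $\Delta_j(t)$ are unrestricted. The Rice-Mele model is the case of spatial period two.

Following Ref.~\cite{ZW}, the COM of a density matrix $\rho$ is
\begin{equation}
X_{\rm cm}=\Tr(\rho X),\qquad X=\sum_je^{i\delta j}|j\rangle\langle j|,
\end{equation}
and the polarized angle $\Phi$ is ${\rm Arg}\,X_{\rm cm}$ modulo $\pi$. The response to all inputs is contained in the unitary
\begin{equation}
R=U^\dagger XUX^\dagger .
\end{equation}
We say that a drive \emph{rotates by $\theta$ with error $\epsilon$} if every eigenphase of $R$ lies within $\epsilon$ of $\theta$. Since $U^\dagger XU-e^{i\theta}X=(R-e^{i\theta})X$, the final and initial COM then satisfy
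\begin{equation}
|X^f_{\rm cm}-e^{i\theta}X^i_{\rm cm}|\le\epsilon\quad\text{for every }\rho .
\label{eq:all}
\end{equation}
Conversely, Eq.~(\ref{eq:all}) gives $\|R-e^{i\theta}\|\le2\epsilon$, because the norm is at most twice the numerical radius. It therefore implies an error of at most $\pi\epsilon$.

{~\\\noindent\bf Quantized MO rotation}

Input independence alone forces quantization. The three theorems below are proved in ``METHODS''.

{\bf Theorem 1.} \emph{(a) Suppose that $\Phi_f-\Phi_i$ has the same value modulo $\pi$ for all inputs for which it is defined. Then $R=e^{2\pi im/N}$ and $U|j\rangle\propto|j+m\rangle$ for some integer $m$.
(b) If a drive has spatial period $q\ge2$, with $q$ dividing $N$, and rotates by $\theta$ with error $\epsilon$, then $\theta$ is within $\epsilon$ of a multiple of $2\pi/q$.}

For $q=2$ the allowed angles are $0$ and $\pi$, and neither turns the polarization axis. No pulse shaping or change of speed can therefore remove the input dependence from a Rice-Mele pump that rotates the axis.

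All the angles in (a) become available once the links are addressed separately. We use routing by parallel swaps \cite{Alon}. For $1\le m\le N/2$, mark the modes on $m$ pairwise nonadjacent sites. In each step, exchange every marked mode with its predecessor by a resonant pulse of length $\pi/2J$. The marked modes stay nonadjacent, and after $N-m$ steps each has moved back by $N-m$ sites. Each has also passed every unmarked mode once, moving it forward by one site. All modes have thus advanced by $m$ modulo $N$. The mirror image covers $m>N/2$, and the rotation is exact after
\begin{equation}
T_{\rm swap}=\frac{\pi}{2J}\max(m,N-m).
\label{eq:swap}
\end{equation}
For $N=4$, pulses on the links $(4,1)$, $(3,4)$ and $(2,3)$, in this order, rotate every input by $\pi/2$.

{~\\\noindent\bf Speed limit}

The backward motion of the marked modes reflects an obstruction that applies to every drive. Let $\epsilon<\theta<2\pi-\epsilon$, and write the eigenphases of $R$ as $\theta+\epsilon_r$ with $|\epsilon_r|\le\epsilon$. Since $\det R=1$,
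\begin{equation}
m=\frac1{2\pi}\sum_{r=1}^N(\theta+\epsilon_r)
\label{eq:index}
\end{equation}
is an integer, with $0<m<N$ and $|2\pi m/N-\theta|\le\epsilon$. This is the Exel--Loring (Bott) index \cite{Exel} of $U$ and $X$, with the logarithm centered on $\theta$.

{\bf Theorem 2.} \emph{Every such drive satisfies}
\begin{align}
T&\ge\Big[1-\frac{N\epsilon}{\pi(N-m)}\Big]\,T_0,\label{eq:bound}\\
T_0&=\frac{m(N-m)\sin(\pi/N)}{2J\sin(\pi m/N)}.
\end{align}

For example, an exact rotation by a single site takes at least $(N-1)/2J$. For $m\le N/2$ we have
\[
\frac{T_{\rm swap}}{T_0}=\frac{\pi\sin(\pi m/N)}{m\sin(\pi/N)},
\]
which lies between $2$ and $\pi$. The same range holds for $m>N/2$ by symmetry. Continuous evolution is known to beat swaps in other routing problems \cite{Bapat}. We now show that here it closes the whole gap.

{~\\\noindent\bf Topological MO rotation at the speed limit}

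Put $\nu=1-m/N$. Let $\sn$ be the Jacobi function of modulus $k$, with quarter period $K$, and define
\begin{equation}
a(s)=\big[1-k^2\sn^2(2K\nu)\sn^2(2Ks)\big]^{1/2}.
\label{eq:a}
\end{equation}
This function has period one and is at most one. The pump is
\begin{equation}
\begin{cases}
M_j(t)=iJe^{-iFt}a(\nu j-\omega t),\quad \Delta_j=0,\\
\omega=J\sn(2K\nu)/K,\\
T=N\nu(1-\nu)/\omega,\quad F=N^{1/5}/T .
\end{cases}
\label{eq:pump}
\end{equation}
The amplitudes form a cnoidal wave of the Toda lattice \cite{Toda}, and the phase $Ft$ ramps the flux through the ring.

{\bf Theorem 3.} \emph{For each $0<\nu_0\le1/2$ there is $k_0>0$ with the following property. For $0<k\le k_0$ and all $N,m$ with $\nu_0\le m/N\le1-\nu_0$, the pump (\ref{eq:pump}) rotates by $2\pi m/N$ with error at most $CN^{-1/5}$, where $C$ depends only on $k$ and $\nu_0$. Its duration is}
\begin{equation}
T=\frac{m(N-m)K}{NJ\sn(2Km/N)}=T_0\big[1+O(k^2)+O(N^{-2})\big].
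\label{eq:Tk}
\end{equation}

The wave splits the states into two bands, which fill the fractions $\nu$ and $1-\nu$ of the Brillouin zone. The ramp makes every state sample its whole band, so that its mean velocity is
\begin{equation}
v_+=\frac{\omega}{\nu}\quad\text{or}\quad v_-=-\frac{\omega}{1-\nu}.
\label{eq:v}
\end{equation}
The bands thus carry one particle per period in opposite directions, in agreement with the unit Chern number of the cnoidal wave \cite{Sato}. At the time $T$, one band has moved by $m$ sites and the other by $m-N$. On the ring these displacements coincide, so opposite Chern numbers produce the same rotation.

Two ingredients come from earlier work. Integrable equations were used to design excitation-free drives in Refs.~\cite{Okuyama,Malikis}, and averaging by Bloch oscillations is the idea of Ref.~\cite{Ke}. The new points are that the two bands can be brought to the same place, and that doing so with a weak wave is time optimal.

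Theorems 2 and 3 determine the asymptotic cost. Fix $0<\theta<2\pi$, and consider drives on rings of growing size that rotate by $\theta$ with errors tending to zero. The smallest possible value of $\liminf_{N\to\infty}JT/N$ is
\begin{equation}
\boxed{\ \tau(\theta)=\frac{\theta(2\pi-\theta)}{8\pi\sin(\theta/2)}\ }
\label{eq:tau}
\end{equation}
Indeed, in Theorem 2 we have $m/N\to\theta/2\pi$, so $JT_0/N\to\tau(\theta)$. Conversely, take $m$ to be the integer nearest to $N\theta/2\pi$ in Theorem 3, and let $k\to0$ so slowly that $CN^{-1/5}\to0$. This gives drives for all large $N$ with $JT/N\to\tau(\theta)$.

The cost is $\pi/8$ at $\theta=\pi$ and tends to $1/2$ as $\theta\to0$. A small rotation of all inputs is expensive because some mode must travel almost the whole way around the ring. If only the axis $\Phi$ matters, one may use the cheaper of $\theta$ and $\theta+\pi$.

{~\\\noindent\bf DISCUSSIONS}

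Both pumps use the neighboring Raman couplings considered in Ref.~\cite{ZW}, with separate control of each link. In Eq.~(\ref{eq:pump}), the phase $Ft$ is a common frequency offset of these couplings.

The swap sequence suits the small rings of present experiments. Its pulses may be replaced by adiabatic passages. If each passage leaves an amplitude of at most $\xi$ behind, each step is within $\sqrt2\,\xi$ of a permutation with phases. The total error is then $O(N\xi)$, whatever the dynamical phases are.

The cnoidal pump is an asymptotic construction. We have not evaluated $C$, and the error bound exceeds the step $2\pi/N$. Theorem 3 therefore controls the polarization of every input, but not the final population of each site. For strictly zero error we only locate the optimal time between $T_0$ and $\pi T_0$. We have not treated interactions, or disorder in the cnoidal pump.

In summary, the emulated MO rotation can be made quantized and independent of the input. Its duration is bounded by a topological index, and a pump with two counterpropagating bands attains the bound on large rings.

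{~\\\noindent\bf METHODS}

{\noindent\bf Proof of Theorem 1}

For (a), let $\phi$ be the common value of $\Phi_f-\Phi_i$. Write $X=A+iB$ and $e^{-i\phi}U^\dagger XU=A'+iB'$ with Hermitian $A,B,A',B'$. The hypothesis gives
\[
\Tr(\rho A')\Tr(\rho B)=\Tr(\rho B')\Tr(\rho A)
\]
for all states, and trivially so when either COM vanishes. This homogeneous polynomial identity extends to all Hermitian $\rho$. For $N\ge3$, $A$ and $B$ are linearly independent, so unique factorization gives $A'=cA$ and $B'=cB$ with real $c$. Unitarity forces $c=\pm1$, and hence $R=e^{i\theta}$ for some $\theta$. Then $U|j\rangle$ is an eigenvector of $X$ with eigenvalue $e^{i(\theta+\delta j)}$. Since $X$ has simple spectrum, (a) follows.

For (b), let $H_\varphi$ and $U_\varphi$ be obtained by the replacement $M_j\to e^{i\varphi}M_j$. Because $XHX^\dagger=H_\delta$,
\begin{equation}
G(\varphi)=U^\dagger U_\varphi\quad\text{obeys}\quad G(0)=1,\ \ G(\delta)=R .
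\label{eq:G}
\end{equation}
Translation by $q$ sites splits $H_\varphi$ into $q\times q$ blocks. For $q\ge2$ the hopping is off-diagonal in each block, so the trace of a block is independent of $\varphi$. Every block of $G(\varphi)$ therefore has determinant one. At $\varphi=\delta$, its $q$ eigenphases are within $\epsilon$ of $\theta$ and add up to a multiple of $2\pi$. This proves (b). Taking $q=N$ shows that $\det G(\varphi)=1$ for every drive.

{~\\\noindent\bf Proof of Theorem 2}

We first bound the total velocity of $m$ modes. Let $P$ be a projector of rank $m$, and let $Y$ be a Hermitian nearest-neighbor matrix with zero diagonal and entries of modulus at most $J$. Then $|\Tr PY|\le2J\sum_j|P_{j,j+1}|=\Tr PY'$, where the hoppings of $Y'$ have modulus $J$ and suitable phases. Up to a gauge transformation, $Y'$ is a uniform ring with a flux, with eigenvalues $2J\cos(\delta r+\chi)$. The $m$ largest belong to consecutive $r$. By Ky Fan's maximum principle, their sum bounds $\Tr PY'$, and so
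\begin{equation}
|\Tr PY|\le2J\frac{\sin(\pi m/N)}{\sin(\pi/N)} .
\label{eq:fan}
\end{equation}

The family $G(\varphi)$ is analytic and unitary. It therefore has analytic eigenphases $\alpha_r(\varphi)$, with $\alpha_r(0)=0$, and analytic orthonormal eigenvectors $g_r(\varphi)$ \cite{Kato}. Duhamel's formula gives
\begin{equation}
\alpha_r'(\varphi)=-\int_0^T\langle g_r|U_\varphi(t)^\dagger\,\partial_\varphi H_\varphi(t)\,U_\varphi(t)|g_r\rangle\,dt .
\label{eq:duh}
\end{equation}
Since $\det G=1$, we have $\sum_r\alpha_r=0$ for all $\varphi$. At the endpoint, $\alpha_r(\delta)=\theta+\epsilon_r-2\pi w_r$ with integers $w_r$, and Eq.~(\ref{eq:index}) gives $\sum_rw_r=m$.

Let $I$ label the $m$ largest $w_r$. Either all of these are at least one, or all the others are at most zero. In both cases $\sum_{r\in I}w_r\ge m$, so
\[
-\sum_{r\in I}\alpha_r(\delta)\ge m(2\pi-\theta-\epsilon)\ge m\,[\delta(N-m)-2\epsilon].
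\]
Now sum Eq.~(\ref{eq:duh}) over $I$, apply Eq.~(\ref{eq:fan}) to $Y=\partial_\varphi H_\varphi$, and integrate from $0$ to $\delta$. The left side above is then at most $2JT\delta\sin(\pi m/N)/\sin(\pi/N)$. This is Eq.~(\ref{eq:bound}).

{~\\\noindent\bf Proof of Theorem 3}

Equation (\ref{eq:Tk}) follows from $K=\pi/2+O(k^2)$ and $\sn(2K\nu)=\sin\pi\nu+O(k^2)$. To bound the error, set $J=1$, $\theta=2\pi m/N$ and $\Lambda=FT=N^{1/5}$.

\emph{Step 1: co-moving frame.}
Replace $a(\nu j-\omega t)$ by $a(s+\nu j-\omega t)$, and treat all offsets $s\in\mathbb R/\mathbb Z$ together. Since $\nu N$ is an integer, the expansion
\[
\psi_j(s,t)=N^{-1/2}\sum_{p}e^{ipj}u_p(s+\nu j-\omega t,t)
\]
over the $N$ ring momenta $p$ is unitary at each $t$, with $u_p\in L^2(\mathbb R/\mathbb Z)$. The Schr\"odinger equation becomes $i\partial_tu_p=\cH(p+Ft)u_p$, where
\begin{align}
\cH(p)&=i\omega\partial_s+i(\cA^\dagger-\cA),\\
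(\cA u)(s)&=e^{ip}a(s)\,u(s+\nu).
\end{align}
Let $\cU(p)$ be the propagator of this equation over the time $T$. The operator $X$ moves the component $p$ to $p+\delta$ without changing it. The propagator $U$ is continuous in $s$, so for every offset, including $s=0$,
\begin{equation}
\|R-e^{i\theta}\|\le\max_p\|\cU(p+\delta)^\dagger\cU(p)-e^{i\theta}\| .
\label{eq:red}
\end{equation}

\emph{Step 2: a commuting operator.}
Jacobi's zeta function satisfies \cite{WW}
\begin{align*}
&Z'(x)={\rm const}-k^2\sn^2x,\\
&Z(x+y)+Z(x-y)-2Z(x)\\
&\qquad=\partial_x\ln(1-k^2\sn^2x\,\sn^2y).
\end{align*}
Define $b(s)=\sn(2K\nu)\,[Z(2Ks)-Z(2Ks-2K\nu)]$. The two identities give the Toda equations
\begin{align*}
\omega a'(s)&=a(s)\,[b(s+\nu)-b(s)],\\
\omega b'(s)&=2[a(s)^2-a(s-\nu)^2].
\end{align*}
In operator form they read $[\omega\partial_s,\cA]=[\cA,b]$ and $[\omega\partial_s,b]=2[\cA,\cA^\dagger]$. Hence the Lax operator \cite{Flaschka} $\cL(p)=\cA+\cA^\dagger+b$ obeys
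\begin{equation}
[\cH,\cL]=0,\qquad\partial_p\cH=\cL-b .
\label{eq:lax}
\end{equation}
Thus $\cD=\cH+i\cL$ is normal with compact resolvent. It has an orthonormal eigenbasis $u_r$, with eigenvalues $z_r=E_r+i\lambda_r$.

Put $\eta=\frac14k^2\sin^2\pi\nu$. Using $Z(2Ks)=\frac14k^2\sin2\pi s+O(k^4)$, we find
\begin{equation}
\begin{split}
a(s)&=1-\eta+\eta\cos2\pi s+O(\eta^2),\\
b(s)&=2\eta\cos(2\pi s-\pi\nu)+O(\eta^2),
\end{split}
\label{eq:small}
\end{equation}
and $2\pi\omega=4\sin\pi\nu+O(\eta)$. Here and in Step 3, constants depend only on $\nu_0$.

\emph{Step 3: the two bands.}
Setting $a=1$ and $b=0$ changes $\cD$ by $O(\eta)$ in norm. The resulting operator is diagonal in the basis $e_n=e^{2\pi ins}$, with eigenvalues
\[
d_n=2ie^{-ip_n}-2\pi\omega n,\qquad p_n=p+2\pi\nu n .
\]
With $g=n-n'$ and $\kappa=(p_n+p_{n'})/2$,
\[
d_n-d_{n'}=4e^{-i\kappa}\sin(\pi\nu g)-4g\sin\pi\nu+O(\eta|g|).
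\]
For $|g|\ge2$, the difference $|g|\sin\pi\nu-|\sin\pi\nu g|$ is at least a positive constant times $|g|$. For $g=1$, the leading term vanishes only at $\kappa=0$ modulo $2\pi$.

Let $\kappa_0=\min(1/2,\pi\nu_0/2)$. Call $(n-1,n)$ a Bragg pair when $\kappa=p_n-\pi\nu$ is within $\kappa_0$ of a multiple of $2\pi$. No index belongs to two pairs. For small $\eta$, any two $d_n$ that do not form a pair are separated by a constant $c_0>0$. Perturbation theory for isolated groups of eigenvalues \cite{Kato} then assigns a label $n$ to each $z_r$, with $z_r=d_n+O(\eta)$. It also shows that the spectral projector $\Pi$ of a pair is within $O(\eta)$ of the projector $\Pi_0$ onto $e_{n-1}$ and $e_n$.

Since $\cL$ commutes with $\Pi$,
\[
\Pi_0\cL\Pi_0=\Pi_0\Pi\cL\Pi\Pi_0+O(\eta^2).
\]
Moreover, $\Pi\Pi_0$ is an isometry on the range of $\Pi_0$ up to $O(\eta^2)$. The two values $\lambda_r$ in a pair are therefore the eigenvalues of $\Pi_0\cL\Pi_0$ up to $O(\eta^2)$. Equation (\ref{eq:small}) gives
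\begin{align*}
\langle e_n|\cL|e_{n-1}\rangle&=\eta e^{-i\pi\nu}(1+\cos\kappa)+O(\eta^2),\\
\|\Pi b\Pi\|&=\eta+O(\eta^2).
\end{align*}
So within a pair,
\begin{equation}
|\lambda_r-\lambda_{r'}|\ge2\eta(1+\cos\kappa)-O(\eta^2)>\eta .
\label{eq:gap}
\end{equation}
All eigenvalues of $\cD$ are thus simple, and they form analytic branches $z_r(p)$ on the real line.

By Eq.~(\ref{eq:lax}), $E_r'=\lambda_r-\langle u_r|b|u_r\rangle$. Within a pair, the slopes therefore differ by at least $2\eta\cos\kappa-O(\eta^2)\ge\eta$. For branches not in a common pair, we use $|z_r-z_{r'}|\ge c_0-O(\eta)$ and $E_r'=\lambda_r+O(\eta)$. For small $\eta$, both cases give
\begin{equation}
|E_r-E_{r'}|+|E_r'-E_{r'}'|\ge\eta\qquad(r\ne r').
\label{eq:trans}
\end{equation}
This fixes $k_0$.

We now follow a branch as $p$ increases. Its label is constant outside Bragg pairs. Across a pair, ${\rm Im}(d_n-d_{n-1})=-4\sin\kappa\sin\pi\nu$ changes sign, whereas Eq.~(\ref{eq:gap}) preserves the order of the two $\lambda_r$. The two branches therefore exchange their labels. There are consequently two types of branch.

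For type $+$, the momentum $p_n$ runs from $-\pi\nu$ to $\pi\nu$ modulo $2\pi$. Then $n$ drops by one, and the run repeats. For type $-$, it runs from $\pi\nu$ to $2\pi-\pi\nu$, and then $n$ rises by one. The label thus changes once per interval $2\pi\nu$ or $2\pi(1-\nu)$ of $p$, respectively. Since $E_r=-2\pi\omega n+O(1)$,
\begin{equation}
E_r(p+\Lambda)-E_r(p)=v_\pm\Lambda+O(1),
\label{eq:mean}
\end{equation}
uniformly in $r$, $p$ and $\Lambda$, with $v_\pm$ given by Eq.~(\ref{eq:v}).

\emph{Step 4: adiabatic following.}
The energies $E_r$ do cross, so we use the Born--Fock argument \cite{BF}, with estimates uniform over all branches. Constants may now also depend on $k$.

Consider a $p$ interval of length at most one, and number the branches by their labels at its left end. Step 3 gives $|z_r-z_{r'}|\ge c|r-r'|$ for all $r\ne r'$. It also gives $|E_r-E_{r'}|\ge c|r-r'|$ when $|r-r'|$ exceeds some $r_0$. Choose the phases of the eigenvectors so that $\langle u_r|\partial_pu_r\rangle=0$. For $r\ne r'$,
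\[
y_{rr'}\equiv\langle u_r|\partial_pu_{r'}\rangle=\frac{\langle u_r|\partial_p\cD|u_{r'}\rangle}{z_{r'}-z_r}.
\]
The $p$ derivatives of $\cD$ are bounded. Hence $\|\partial_pu_r\|$, $z_r'$ and $E_r''$ are bounded, and $|y_{rr'}|+|y_{rr'}'|\le C/|r-r'|$. By the Cauchy--Schwarz inequality, the absolute row and column sums of $y$ are bounded. Schur's test then gives $\|y\|\le C$.

Let $W_r'=E_r$, and expand a solution of $iF\partial_pu=\cH(p)u$ as $u=\sum_r\gamma_re^{-iW_r/F}u_r$. Then
\[
\gamma'=-\tilde y\gamma,\qquad\tilde y_{rr'}=e^{i(W_r-W_{r'})/F}y_{rr'} .
\]
Let $Q(p)$ be the integral of $\tilde y$ from the left end. For $|r-r'|>r_0$, integration by parts gives $|Q_{rr'}|\le CF/|r-r'|^2$.

For the remaining entries put $f=E_r-E_{r'}$. By Eq.~(\ref{eq:trans}) and the bounds on $f'$ and $f''$, the interval splits into a bounded number of pieces, on each of which $|f|\ge\eta/4$ or $|f'|\ge\eta/4$. A piece of the first kind contributes $O(F)$, by integration by parts. A piece of the second kind contributes $O(F^{1/2})$, by van der Corput's lemma \cite{Stein}. This lemma states that $|W''|\ge c$ implies
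\[
\Big|\int e^{iW/F}h\,dp\Big|\le C(F/c)^{1/2}\Big(\sup|h|+\int|h'|\,dp\Big).
\]
Schur's test now gives $\|Q\|\le CF^{1/2}$.

The change of $\gamma$ over the interval equals $-Q\gamma-\int Q\tilde y\gamma\,dp$, so its norm is at most $CF^{1/2}\|\gamma\|$. Composing $\lceil\Lambda\rceil$ intervals, we obtain in operator norm
\begin{align}
\cU(p)={}&\sum_re^{-i[W_r(p+\Lambda)-W_r(p)]/F}|u_r(p+\Lambda)\rangle\langle u_r(p)|\notag\\
&+O(\Lambda F^{1/2}).
\label{eq:ad}
\end{align}

\emph{Step 5: the rotation angle.}
Because $\|y\|\le C$, the unitary that maps the basis at $p$ to the basis at $p+\delta$ is $1+O(\delta)$. Equation (\ref{eq:ad}) then shows that, up to $O(\Lambda F^{1/2}+\delta)$, the operator $\cU(p+\delta)^\dagger\cU(p)$ is diagonal in the basis $u_r(p)$. Its phases are
\begin{align*}
\chi_r&=\frac1F\int_p^{p+\delta}[E_r(p'+\Lambda)-E_r(p')]\,dp'\\
&=\delta Tv_\pm+O(\delta T/\Lambda),
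\end{align*}
by Eq.~(\ref{eq:mean}). Here $\delta T=2\pi\nu(1-\nu)/\omega$ is bounded above and below, and
\[
\delta Tv_+=2\pi(1-\nu)=\theta,\qquad\delta Tv_-=-2\pi\nu=\theta-2\pi .
\]
Both types of branch give the same factor $e^{i\theta}$. Since $F=O(\Lambda/N)$, Eq.~(\ref{eq:red}) yields
\[
\|R-e^{i\theta}\|\le C\big(\Lambda^{3/2}N^{-1/2}+\Lambda^{-1}+N^{-1}\big)\le3CN^{-1/5}.
\]
The eigenphases of $R$ differ from $\theta$ by at most $\pi/2$ times this norm, which completes the proof.

\end{document}
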